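\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Bifurcation Theorems for a Gene\\ Regulatory Network with Two Steepness Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a planar gene regulatory model whose Hill functions have independent steepness parameters $0<\eps_1,\eps_2\ll1$. Baumgartner and Jelbart described its saddle-node, Hopf and Bogdanov-Takens bifurcations and its canards in four theorems, using a sequence of geometric blow-ups for each of three singular limits. We derive these theorems from one change of variables, the implicit function theorem and an exactly invariant line. The argument also shows that the canard value is exactly $1/2$ and that the singular Hopf bifurcation is subcritical, which had been left open. One of the original assertions fails, as printed, at an endpoint of its parameter interval. We prove this failure, and establish the assertion on the rest of the interval.
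\end{abstract}

\noindent\textbf{Keywords:} Gene regulatory networks $\cdot$ Multiple small parameters $\cdot$ Bogdanov-Takens bifurcation $\cdot$ Canards

\noindent\textbf{MSC:} 34C23, 34E15, 34E17, 37N25

\section{Introduction}

We give an elementary bifurcation analysis of the two-gene model of Plahte and Kj{\o}glum \cite{PK},
\begin{equation}\label{eq:model}
\begin{aligned}
\dot x&=X+Y-2XY-\kappa_1\theta_1^{-1}x,\\
\dot y&=1-XY-\kappa_2\theta_2^{-1}y,
\end{aligned}
\end{equation}
in which the concentrations $x,y\ge0$ act through the Hill functions
\[
X=\frac{x^{1/\eps_1}}{x^{1/\eps_1}+\theta_1^{1/\eps_1}},\qquad
Y=\frac{y^{1/\eps_2}}{y^{1/\eps_2}+\theta_2^{1/\eps_2}}.
\]
The thresholds $\theta_1,\theta_2>0$ are fixed and $\kappa_1,\kappa_2$ are the bifurcation parameters. The Hill functions become steps as the \emph{steepness parameters} $\eps_1,\eps_2$ tend to zero.

Most work on \eqref{eq:model} takes $\eps_1=\eps_2$. Baumgartner and Jelbart \cite{BJ} dropped this assumption and found different bifurcation sets in the three regions
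\[
B_1:\ \eps_2\ll\eps_1,\qquad B_2:\ \eps_1\sim\eps_2,\qquad B_3:\ \eps_1\ll\eps_2 .
\]
Their proofs, which are the only earlier ones known to us, treat the regions separately. They use successive blow-ups in phase and parameter space, Fenichel theory \cite{Fen}, computer algebra for the Bogdanov-Takens coefficients, and a Melnikov method on non-compact domains \cite{Wec} for the canards. Three observations allow us to do without these tools.
\begin{enumerate}
\item After rescaling, the ratio $\eps_1/\eps_2$ appears only as a factor $\mu$ in front of the second equation. The condition $\det=0$ then does not involve $\mu$, and the condition $\trace=0$ is regular at $\mu=0$. So the bifurcation curves are regularly perturbed even where the flow is not.
\item The nondegeneracy conditions reduce to the signs of three $2\times2$ determinants and one $3\times3$ determinant. These can be found by hand for all $\mu$ at once.
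\item For $\kappa_1=1/2$ the line $x=\theta_1$ is invariant for \emph{all} $\eps_1,\eps_2>0$. This line carries the canard.
\end{enumerate}

Several ingredients come from earlier work. The use of $X,Y$ as coordinates is taken from \cite{PK}. Our rescaled variables occur as scaling charts in \cite{BJ}, where the exponential substitution is attributed to F.~Simon's MSc thesis. The invariant line was noticed in \cite{BJ} for the limiting systems; our point is that it survives unchanged for positive $\eps_i$. Solving the equilibrium equations for parameters that enter linearly is the idea of the parametric representation method, see e.g.~\cite{SF}. Our expression for the first Lyapunov coefficient rearranges the classical formula in \cite{GH}. We refer to \cite{GL} for other relations between Lyapunov coefficients and the divergence, and to \cite{DDW} for an intrinsic criticality test at slow-fast Hopf points.

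Section \ref{sec:results} states the four theorems. Section \ref{sec:common} analyses the local bifurcations in all regions together and proves the first three. Section \ref{sec:B3} adds the canard and the ends of the parameter interval, which completes the fourth. Section \ref{sec:outlook} contains a summary and outlook.

\section{Main results}\label{sec:results}

As in \cite{BJ}, the small parameters are $(\eps_1,\tilde\eps_2)$ in $B_1$ and $B_2$, and $(\tilde\eps_1,\eps_2)$ in $B_3$, where $\eps_2=\eps_1\tilde\eps_2$ and $\eps_1=\tilde\eps_1\eps_2$ respectively. We write
\[
\mu:=\frac{\theta_1\eps_1}{\theta_2\eps_2},\qquad
z_{BT}:=\frac1{2+\mu}=\frac{\tilde\eps_2\theta_2}{\theta_1+2\tilde\eps_2\theta_2},\qquad
\kappa^0_{sn}(\kappa_2):=2\kappa_2-2+2\sqrt{1-\kappa_2}.
\]
\emph{Smooth} means $C^\infty$ up to the boundary of the domain. Assertions about the dynamics refer to system \eqref{eq:model} with $\eps_1,\eps_2>0$. Saddle-node and Bogdanov-Takens bifurcations are understood to be nondegenerate and generically unfolded. At a Hopf bifurcation the eigenvalues cross the imaginary axis with nonzero speed as $\kappa_1$ varies, and \emph{subcritical} means that the first Lyapunov coefficient is positive.

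The four theorems below correspond, in order, to Theorems 2.5, 2.7, 2.10 and 2.13 of \cite{BJ}. The differences are listed in Remark \ref{rem:comparison}.

\subsection{Bifurcation sets in $B_1$ and $B_2$}

\begin{thm}[Saddle-node bifurcation in $B_1$]\label{thm:B1}
For every compact interval $\mathcal I\subset(0,1)$ there are $\delta>0$ and a smooth function $\kappa_{1,sn}(\kappa_2,\eps_1,\tilde\eps_2)$ on $\mathcal I\times[0,\delta)^2$, with $\kappa_{1,sn}(\cdot,0,0)=\kappa_{sn}^0$, such that a saddle-node bifurcation occurs at $\kappa_1=\kappa_{1,sn}$.
\end{thm}

\begin{thm}[Bogdanov-Takens bifurcation in $B_2$]\label{thm:B2}
Let $0<\beta_1<\beta_2$ and let $\mathcal I\subset(0,1)$ be a compact interval. There is $\delta>0$ such that the following hold for each $\tilde\eps_2\in[\beta_1,\beta_2]$.
\begin{enumerate}
\item[(i)] A Bogdanov-Takens bifurcation occurs at a point $(\kappa_{1,BT},\kappa_{2,BT})$ which depends smoothly on $\eps_1\in[0,\delta)$ and equals $(2z_{BT}(1-z_{BT}),\,1-z_{BT}^2)$ at $\eps_1=0$.
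\item[(ii)] There is a smooth function $\kappa_{1,sn}(\kappa_2,\eps_1)$ on $\mathcal I\times[0,\delta)$, with $\kappa_{1,sn}(\cdot,0)=\kappa^0_{sn}$, such that the associated saddle-node bifurcation occurs at $\kappa_1=\kappa_{1,sn}$ for $\kappa_2\ne\kappa_{2,BT}$.
\item[(iii)] The associated Hopf curve is a smooth graph over $\{\kappa_2\in\mathcal I:\kappa_2>\kappa_{2,BT}\}$, and the bifurcation is subcritical along all of it.
\end{enumerate}
\end{thm}

\subsection{Canards and the bifurcation set in $B_3$}

\begin{thm}[Singular Bogdanov-Takens bifurcation in $B_3$]\label{thm:B3BT}
For every $M>0$ there is $\delta>0$ with the following properties. A Bogdanov-Takens bifurcation occurs at a point $(\kappa_{1,BT},\kappa_{2,BT})$ which depends smoothly on $(\tilde\eps_1,\eps_2)\in[0,\delta)^2$ and equals $(1/2,3/4)$ at $(0,0)$. For $|\kappa_2-3/4|\le M\tilde\eps_1$ there are smooth functions $\kappa_{1,sn}$ and $\kappa_{1,h}$ of $(\kappa_2,\tilde\eps_1,\eps_2)$ with
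\begin{equation}\label{eq:leading}
\kappa_{1,sn}(\kappa_2,0,0)=\kappa^0_{sn}(\kappa_2),\qquad \kappa_{1,h}(\kappa_2,0,0)=\tfrac12 .
\end{equation}
The associated saddle-node bifurcation occurs at $\kappa_1=\kappa_{1,sn}$ for $\kappa_2\neq\kappa_{2,BT}$. The associated Hopf bifurcation occurs at $\kappa_1=\kappa_{1,h}$ for $\kappa_2>\kappa_{2,BT}$, and is subcritical.
\end{thm}

For the last theorem, fix a small $\nu>0$. Following \cite{BJ}, we denote by $\mathcal S^a$ and $\mathcal S^r$ smooth, locally invariant graphs $x=\theta_1+\mathcal O(\eps_1)$ over $y\in[\theta_2+\nu,\nu^{-1}]$ and $y\in[0,\theta_2-\nu]$, which are normally attracting and repelling respectively. They are continued as slow manifolds up to $y=\theta_2e^{\pm\nu\eps_2}$, and from there by the forward and backward flow respectively. A \emph{canard-type intersection} occurs when these extensions meet. Slow manifolds are not unique, so a choice of them is part of the assertion. We construct ours explicitly in Section \ref{sec:canard}.

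\begin{thm}[Singular bifurcations and canards in $B_3$]\label{thm:B3}
For all $M,c>0$ there is $\delta>0$ such that the following hold for $(\tilde\eps_1,\eps_2)\in[0,\delta)^2$, with smooth functions $\kappa_{1,sn}$ and $\kappa_{1,h}$ of $(\kappa_2,\tilde\eps_1,\eps_2)$ which satisfy \eqref{eq:leading}.
\begin{enumerate}
\item[(i)] For $\kappa_2\in[c,1)$ with $|\kappa_2-3/4|\ge1/M$, a saddle-node bifurcation occurs at $\kappa_1=\kappa_{1,sn}$.
\item[(ii)] For $\kappa_2\in[3/4+1/M,1)$, a singular Hopf bifurcation occurs at $\kappa_1=\kappa_{1,h}$. It is subcritical if $\kappa_2\le1-c$.
\item[(iii)] For $\kappa_2\in[3/4+1/M,1)$, the extensions of $\mathcal S^a$ and $\mathcal S^r$ have a canard-type intersection at $\kappa_1=\kappa_{1,c}(\tilde\eps_1,\eps_2)\equiv1/2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:comparison}
Theorem \ref{thm:B2}(iii) away from the Bogdanov-Takens point, the subcriticality in Theorem \ref{thm:B3}(ii), and the exact value of $\kappa_{1,c}$ go beyond \cite{BJ}. The only restriction we have added is $\kappa_2\ge c$ in Theorem \ref{thm:B3}(i). That assertion is printed in \cite{BJ} with $\kappa_2$ ranging down to $0$, although it is proved there on compact sets. The restriction is necessary, as Lemma \ref{lem:zero} shows.
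\end{rem}

\section{Regions $B_1$, $B_2$ and $B_3$ in common coordinates}\label{sec:common}

\subsection{Rescaling and bifurcation criteria}

Put $x=\theta_1e^{\eps_1u}$ and $y=\theta_2e^{\eps_2v}$, so that $X=e^u/(1+e^u)$ and $Y=e^v/(1+e^v)$. In the time $t/(\theta_1\eps_1)$, system \eqref{eq:model} on the open quadrant becomes
\begin{equation}\label{eq:uv}
\begin{aligned}
u'&=F-\kappa_1, &\qquad F&:=e^{-\eps_1u}(X+Y-2XY),\\
v'&=\mu\,(G-\kappa_2), & G&:=e^{-\eps_2v}(1-XY).
\end{aligned}
\end{equation}
The functions $F,G$ are smooth in $(u,v,\eps_1,\eps_2)\in\mathbb R^4$, and $G_u<0$. Each point $(u,v)$ is an equilibrium for exactly one parameter value, namely $(\kappa_1,\kappa_2)=(F,G)$.

Let $V$ be the vector field in \eqref{eq:uv}, let $J=DV$, and write $\{\phi,\psi\}:=\phi_u\psi_v-\phi_v\psi_u$. Then $\det J=\mu\Delta$ and $\trace J=T$, where
\[
\Delta:=\{F,G\},\qquad T:=F_u+\mu G_v .
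\]
Neither function involves $\kappa_1$ or $\kappa_2$. Note that $\{\phi,G\}$ is the derivative of $\phi$ along $\mathbf e:=(G_v,-G_u)$, a tangent to the level curve of $G$ which points towards increasing $v$. We also define
\[
\mathcal L:=F_v\,\partial_u^2+2\mu G_v\,\partial_u\partial_v-\mu G_u\,\partial_v^2,\qquad
N:=\det\begin{pmatrix}F_u&F_v&\mathcal LF\\ G_u&G_v&\mathcal LG\\ T_u&T_v&\mathcal LT\end{pmatrix}.
\]

\begin{lem}\label{lem:criteria}
Consider an equilibrium of \eqref{eq:uv} with $\mu>0$.
\begin{enumerate}
\item[(i)] If $\Delta=0$, $T\ne0$ and $\{\Delta,G\}\ne0$, then it undergoes a saddle-node bifurcation as $\kappa_1$ varies.
\item[(ii)] If $\Delta=T=0$ and $\{\Delta,G\}$, $\{T,G\}$, $\{T,\Delta\}$ are nonzero, then it undergoes a Bogdanov-Takens bifurcation.
\item[(iii)] If $T=0$, $\Delta>0$ and $\{T,G\}\neq0$, then it undergoes a Hopf bifurcation whose first Lyapunov coefficient has the sign of $N$.
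\end{enumerate}
\end{lem}

\begin{proof}
If $\Delta=0$, then $\nabla F=\gamma\nabla G$ at the equilibrium for some number $\gamma$. The right and left null vectors of $J$ are $\mathbf e$ and $\mathbf w=(1,-\gamma/\mu)$. Differentiating the identity $\Delta=\nabla(F-\gamma G)\cdot\mathbf e$ along $\mathbf e$ gives, at the equilibrium,
\begin{equation}\label{eq:quadratic}
\{\Delta,G\}=D^2(F-\gamma G)[\mathbf e,\mathbf e]=\mathbf w\cdot D^2V[\mathbf e,\mathbf e].
\end{equation}

(i) The saddle-node theorem \cite[Thm.~3.4.1]{GH} requires the second eigenvalue, $\mathbf w\cdot\partial_{\kappa_1}V$ and $\mathbf w\cdot D^2V[\mathbf e,\mathbf e]$ to be nonzero. These numbers are $T$, $-1$ and $\{\Delta,G\}$.

(ii) The matrix $J$ is nilpotent, and it is nonzero because $G_u\ne0$. Write $V=(V_1,V_2)$ in the coordinates of a Jordan basis with first vector $\mathbf e$. The Bogdanov-Takens theorem \cite[Thm.~8.4]{Kuz} requires
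\[
\partial_1^2V_2\ne0,\qquad \partial_1^2V_1+\partial_1\partial_2V_2\neq0,
\]
and regularity of the map $(u,v,\kappa_1,\kappa_2)\mapsto(V,\trace J,\det J)$. The first number is a nonzero multiple of \eqref{eq:quadratic}. The second is $\partial_1\operatorname{div}V=\{T,G\}$. The derivative of the map is block triangular, with determinant $\pm\mu^2\{T,\Delta\}$.

(iii) As $\kappa_1$ varies, the equilibrium moves along $G=\kappa_2$ and $dT/d\kappa_1=\{T,G\}/\Delta\ne0$. This is the crossing condition. Since $F_u=-\mu G_v$, the coefficient matrix $S$ of $\mathcal L$ at the equilibrium satisfies
\[
S=\begin{pmatrix}F_v&\mu G_v\\ \mu G_v&-\mu G_u\end{pmatrix},\qquad
\det S=\mu\Delta=:\omega^2,\qquad
JS=\omega^2\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $\omega>0$. As $-\mu G_u>0$, the matrix $S$ is positive definite, so $S=UU^{\top}$ for some $U$ with $\det U=-\omega$. Use the columns of $U$ as a basis, with coordinates $(z_1,z_2)$ centred at the equilibrium. Then $\mathcal L$ is the Laplacian at that point. Moreover $U^{-1}JU=U^{-1}(JS)U^{-\top}$ shows that $V=(-\omega z_2+f,\ \omega z_1+g)$, with $f,g$ vanishing to second order. By \cite[(3.4.11)]{GH}, the first Lyapunov coefficient is a positive multiple of
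\[
\ell=f_{111}+f_{122}+g_{112}+g_{222}
+\frac{f_{12}(f_{11}+f_{22})-g_{12}(g_{11}+g_{22})-f_{11}g_{11}+f_{22}g_{22}}{\omega},
\]
where subscripts denote partial derivatives. Since $T=f_1+g_2$, this reads
\[
\ell=\mathcal LT+\omega^{-1}(T_2\,\mathcal Lf-T_1\,\mathcal Lg)=\mathcal LT-\nabla T\cdot J^{-1}\mathcal LV .
\]
The last expression may be evaluated in any linear coordinates. In the coordinates $(u,v)$ the row factors $\mu$ in $J$ and $V$ cancel, and the Schur complement formula gives $N=\Delta\,\ell$.
\end{proof}

\subsection{The limiting problem}

We now evaluate these quantities at $\eps_1=\eps_2=0$, keeping $\mu$ free. From here on we abbreviate
\[
a=X(1-X),\qquad b=Y(1-Y),\qquad p=1-2X,\qquad q=1-2Y.
\]

\begin{lem}\label{lem:limit}
Let $\eps_1=\eps_2=0$ and $\mu\ge0$. Then
\begin{equation}\label{eq:DT}
\Delta=ab\,(Y-X),\qquad T=aq-\mu bX,
\end{equation}
and the following hold.
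\begin{enumerate}
\item[(i)] If $\Delta=0$, then $\{\Delta,G\}>0$ and $T=a(1-X/z_{BT})$.
\item[(ii)] If $T=0$ and $\Delta\ge0$, then $\{T,G\}<0$ and $N\ge4\mu a^2b^3X^2Y$.
\item[(iii)] The only common zero of $T$ and $\Delta$ is $X=Y=z_{BT}$, and $\{T,\Delta\}<0$ there.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\partial_u=a\partial_X$, $\partial_v=b\partial_Y$, $(F_X,F_Y)=(q,p)$ and $(G_X,G_Y)=(-Y,-X)$. This gives \eqref{eq:DT} and $\{\phi,G\}=ab(Y\phi_Y-X\phi_X)$. On the diagonal $X=Y$ we obtain $\{\Delta,G\}=2a^4X$ and $T=a(1-(2+\mu)X)$. This proves (i) and locates the common zero.

Now let $T=0$ and $\Delta\ge0$. Then $aq=\mu bX\ge0$, so $X\le Y\le1/2$ and $2a\ge X$. Hence
\begin{equation}\label{eq:gradT}
T_X=pq-\mu b=-Xq\le0,\qquad T_Y=-2a-\mu Xq\le-X .
\end{equation}
It follows that $\{T,G\}\le abX(Xq-Y)<0$. If also $\Delta=0$, then $\{T,\Delta\}=(ab)^2(T_X+T_Y)<0$.

It remains to bound $N$. Adding first-order terms to $\mathcal L$ is a column operation on $N$, so we may replace $\mathcal L$ by
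\[
ab\,\bigl(ap\,\partial_X^2-2\mu bX\,\partial_X\partial_Y+\mu bY\,\partial_Y^2\bigr).
\]
The nonzero second derivatives are $F_{XY}=-2$, $G_{XY}=-1$, $T_{XX}=-2q$, $T_{XY}=-2p-\mu q$ and $T_{YY}=2\mu X$. Using $aq=\mu bX$ and expanding along the last row, we find
\[
N=2\mu a^2b^3X\det\begin{pmatrix}q&p&2\\-Y&-X&1\\T_X&T_Y&m\end{pmatrix}
=2\mu a^2b^3X\,\bigl(T_X-T_Y+m(Y-X)\bigr),
\]
where $m=p+\mu(1-Y)\ge0$. By \eqref{eq:gradT}, $T_X-T_Y\ge X(1-q)=2XY$.
\end{proof}

\subsection{Persistence and the proofs of Theorems \ref{thm:B1}--\ref{thm:B3BT}}

When $\mu$ is bounded we take $(\mu,\eps_2)$ as the independent parameters, with $\eps_1=\mu\eps_2\theta_2/\theta_1$. The functions $F,G,\Delta,T,N$ are smooth in these parameters, also across $\mu=0$ and $\eps_2=0$.

Fix $\mu_0>0$ and a compact interval $\mathcal I\subset(0,1)$ whose interior contains $1-z_{BT}^2$ for all $\mu\in[0,\mu_0]$. Define the compact set
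\[
P:=\{(\kappa_2,\mu)\in\mathcal I\times[0,\mu_0]:\ \kappa_2\ge1-z_{BT}^2\}.
\]

\begin{prop}\label{prop:main}
There are $\delta>0$ and an open neighbourhood $W\subset\mathbb R^2$ of $P$ such that the following hold.
\begin{enumerate}
\item[(i)] A Bogdanov-Takens bifurcation occurs at $(\kappa_1,\kappa_2)=(k_1,k_2)(\mu,\eps_2)$, where $(k_1,k_2)$ is smooth on $[0,\mu_0]\times[0,\delta)$ and equals $(2z_{BT}(1-z_{BT}),1-z_{BT}^2)$ at $\eps_2=0$.
\item[(ii)] There is a smooth function $k_{sn}(\kappa_2,\eps_1,\eps_2)$ on $\mathcal I\times[0,\delta)^2$ with $k_{sn}(\cdot,0,0)=\kappa_{sn}^0$. A saddle-node bifurcation occurs at $\kappa_1=k_{sn}$ if $\mu\sqrt{1-\kappa_2}\ge1$, and also if $\mu\le\mu_0$ and $\kappa_2\ne k_2$.
\item[(iii)] There is a smooth function $k_h(\kappa_2,\mu,\eps_2)$ on $W\times[0,\delta)$ which equals $1/2$ at $\mu=0$. A subcritical Hopf bifurcation occurs at $\kappa_1=k_h$ if $\mu\le\mu_0$, $\kappa_2\in\mathcal I$ and $\kappa_2>k_2$.
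\end{enumerate}
For $\mu\le\mu_0$, the branches in (ii) and (iii) pass through the Bogdanov-Takens point.
\end{prop}

\begin{proof}
We apply the implicit function theorem three times, in its usual form for compact parameter sets: a continuous family of nondegenerate solutions over a compact set extends smoothly to a neighbourhood of that set, and is the only solution within a fixed distance of the family. Strict inequalities along the family persist.

(i) By Lemma \ref{lem:limit}(iii), the equations $T=\Delta=0$ have the nondegenerate solution $X=Y=z_{BT}$ for $\eps_2=0$ and $\mu\in[0,\mu_0]$. Continue it to small $\eps_2$, and let $(k_1,k_2)$ be the value of $(F,G)$ there. The three brackets in Lemma \ref{lem:criteria}(ii) are nonzero by Lemma \ref{lem:limit}.

(ii) The equations $\Delta=0$, $G=\kappa_2$ involve $\eps_1,\eps_2$ but not $\mu$. At $\eps_1=\eps_2=0$ they have the solution $X=Y=z:=\sqrt{1-\kappa_2}$, at which $\{\Delta,G\}>0$ and $F=2z-2z^2=\kappa^0_{sn}(\kappa_2)$. Continue it to small $(\eps_1,\eps_2)$, and let $k_{sn}$ be the value of $F$ there. By Lemma \ref{lem:criteria}(i) we only need $T\ne0$.

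If $\mu\ge1/z$, then $G_v<0$ gives $T\le F_u+G_v/z=-2z^2(1-z)+\mathcal O(\eps_1+\eps_2)<0$. If $\mu\le\mu_0$ and $T=0$, then compactness and Lemma \ref{lem:limit}(iii) place the point close to $X=Y=z_{BT}$. By local uniqueness it is the solution in (i), so $\kappa_2=k_2$.

(iii) We solve $T=0$, $G=\kappa_2$. Let $\eps_2=0$ and $(\kappa_2,\mu)\in P$, and follow the hyperbola $XY=1-\kappa_2$ from the diagonal towards increasing $Y$. By Lemma \ref{lem:limit}, $T$ is initially nonnegative, is negative once $Y>1/2$, and has negative derivative at each zero. So there is exactly one zero, which is nondegenerate and depends continuously on $(\kappa_2,\mu)$. Continue it to $W\times[0,\delta)$, and let $k_h$ be the value of $F$ there. By local uniqueness, this branch and the one in (ii) agree with the solution in (i) at $\kappa_2=k_2$. In view of Lemma \ref{lem:criteria}(iii), it remains to show that $N$ and $\Delta$ are positive on the branch.

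At $\mu=0$ we have $\eps_1=0$ and $T=aq$, whatever the value of $\eps_2$. The branch then lies on the line $Y=1/2$, along which $F\equiv1/2$ and $T\equiv0$. Thus $k_h=1/2$. Since $\mathcal L=F_v\partial_u^2$ in this case, the first and third rows of $N$ both have the form $(0,*,0)$, and $N=0$. Therefore $N/\mu$ is a smooth function of $(\kappa_2,\mu,\eps_2)$ on the branch. By Lemma \ref{lem:limit}(ii), and continuity at $\mu=0$, it has a positive lower bound on $P\times\{0\}$. Shrinking $W$ and $\delta$ makes it positive throughout.

For small $\delta$, the set $W$ contains every $(\kappa_2,\mu)\in\mathcal I\times[0,\mu_0]$ with $\kappa_2\ge k_2$. At $\eps_2=0$ we have $\Delta>0$ on $P$ except on the edge $\kappa_2=1-z_{BT}^2$, and this persists outside any fixed neighbourhood of the edge. Near the edge, $\Delta$ vanishes at $\kappa_2=k_2$, and its derivative along the branch is
\[
\frac{d\Delta}{d\kappa_2}=\frac{\{T,\Delta\}}{\{T,G\}}>0 .
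\]
Hence $\Delta>0$ for all $\kappa_2\in\mathcal I$ with $\kappa_2>k_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B1}, \ref{thm:B2} and \ref{thm:B3BT}]
We apply Proposition \ref{prop:main}, enlarging $\mathcal I$ if necessary. For Theorem \ref{thm:B1}, take $\kappa_{1,sn}=k_{sn}(\kappa_2,\eps_1,\eps_1\tilde\eps_2)$, and note that $\mu\sqrt{1-\kappa_2}\ge1$ on $\mathcal I$ when $\tilde\eps_2$ is small. For Theorem \ref{thm:B2}, take $\mu_0=\theta_1/(\theta_2\beta_1)$ and substitute $\mu=\theta_1/(\theta_2\tilde\eps_2)$, $\eps_2=\eps_1\tilde\eps_2$. For Theorem \ref{thm:B3BT}, substitute $\mu=\theta_1\tilde\eps_1/\theta_2$, $\eps_1=\tilde\eps_1\eps_2$. Since $(3/4,0)\in P$, the window $|\kappa_2-3/4|\le M\tilde\eps_1$ lies in the domains of $k_{sn}$ and $k_h$ for small $\tilde\eps_1$.
\end{proof}

\section{Region $B_3$}\label{sec:B3}

Proposition \ref{prop:main} already gives Assertions (i) and (ii) of Theorem \ref{thm:B3} on compact sets of $\kappa_2$-values. We now add the canard, and then the ends of the interval $0<\kappa_2<1$.

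\subsection{The invariant line and canards}\label{sec:canard}

\begin{prop}\label{prop:canard}
Fix $M,\nu>0$ as above. For all sufficiently small $\eps_1,\eps_2>0$, all $\kappa_2\in[3/4+1/M,1)$ and $\kappa_1=1/2$, the line $\Sigma=\{x=\theta_1,\ y\ge0\}$ is the stable manifold of a saddle $q_s$ which lies in $\{y<\theta_2\}$. Its segments over $[\theta_2+\nu,\nu^{-1}]$ and $[0,\theta_2-\nu]$ are manifolds $\mathcal S^a$ and $\mathcal S^r$ as in Section \ref{sec:results}. Their extensions have a canard-type intersection, which splits with nonzero speed as $\kappa_1$ varies.
\end{prop}

\begin{proof}
For $\kappa_1=1/2$ the first equation of \eqref{eq:model} is
\begin{equation}\label{eq:line}
\dot x=-\tfrac12(2X-1)(2Y-1)-\frac{x-\theta_1}{2\theta_1}.
\end{equation}
Since $X=1/2$ on $\Sigma$, this line is invariant. The flow along it and the normal growth rate are
\[
\dot y=1-\frac Y2-\frac{\kappa_2y}{\theta_2},\qquad
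\lambda:=\partial_x\dot x=\frac{1-2Y-2\eps_1}{4\theta_1\eps_1}.
\]
For small $\eps_1$, the half-lines $v\ge\nu$ and $v\le-\nu$ in $\Sigma$ are thus normally attracting and repelling respectively, at rates of order $1/\eps_1$. They are slow manifolds of \eqref{eq:uv}: indeed they coincide with the branches $u=0$ of its critical manifold $(2X-1)(2Y-1)=0$ at $\mu=0$. They contain $\mathcal S^a$ and $\mathcal S^r$.

The speed $\dot y$ has negative derivative in $y$ and equals $1$ at $y=0$. At $v=-1/M$ we have $1-Y/2\le3/4+1/(8M)$, so $\dot y<0$ there for small $\eps_2$. Hence all of $\Sigma$ is attracted to a single equilibrium $q_s$ with $v<-1/M$. For small $\eps_1$ we have $\lambda>0$ at $q_s$, so it is a saddle. The forward orbit of $\mathcal S^a$ passes through $(\theta_1,\theta_2)$ and follows the repelling part of $\Sigma$ down to $q_s$. We may take $\nu<1/M$. Then this orbit contains the point $v=-\nu$ and its backward orbit up to $\mathcal S^a$, which is the canard-type intersection.

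For $\kappa_1$ near $1/2$, continue $\mathcal S^a$ as the forward orbit of the point with $X=1-\kappa_1$ and $y=\nu^{-1}$, and continue $\mathcal S^r$ within the stable manifold of the saddle. Along $\Sigma$, the displacement $\xi=\partial x/\partial\kappa_1$ of either curve solves $\dot\xi=\lambda\xi-1$. So once $\xi\le0$, it is negative at all later times. For $\mathcal S^a$ we have $\xi<0$ initially, and hence always. For the stable manifold, $\xi$ is bounded as $t\to\infty$ by smooth dependence on parameters. It must then be positive at all times, since otherwise $\dot\xi\le-1$ eventually. The two displacements have opposite signs, so the curves split with nonzero speed.
\end{proof}

\begin{rem}
This choice of $\mathcal S^a$ is canonical. By \eqref{eq:line}, a nonzero distance $|x-\theta_1|$ grows exponentially in backward time in $\{y\ge\theta_2\}$. So no other choice continues to a bounded invariant graph over $[\theta_2+\nu,\infty)$. Note also that Proposition \ref{prop:canard} puts no condition on $\eps_1/\eps_2$. It therefore confirms, with $\kappa_{1,het}\equiv1/2$, the connection to the saddle that is conjectured for all three regions in \cite[Remark 2.19]{BJ}.
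\end{rem}

\subsection{The ends of the parameter interval and the proof of Theorem \ref{thm:B3}}

The next two lemmas are needed only to decide whether $\delta$ can be chosen uniformly as $\kappa_2\to0$ or $\kappa_2\to1$. Put
\[
r=\frac YX,\qquad \sigma=\frac{\eps_2(1-XY)}{XY},\qquad s=1-Y+\sigma,\qquad
R=q-\eps_1r-\eps_1\frac{1-Y}{1-X}.
\]
Then $\nabla F=e^{-\eps_1u}(aR,\,bp)$ and $\nabla G=-e^{-\eps_2v}(aY,\,XYs)$. Hence $\Delta$ and $T$ are positive multiples of
\begin{equation}\label{eq:hats}
\hat\Delta=r(1-Y)p-Rs,\qquad \hat T=q-Q,\qquad\text{where}\quad
Q=\eps_1r+\eps_1\frac{1-Y}{1-X}+\mu\,e^{\eps_1u}s\,\frac{e^{-\eps_2v}Y}{1-X}.
\end{equation}

\begin{lem}\label{lem:zero}
Fix $\eps_1,\eps_2>0$. If $\kappa_2>0$ is small enough, then \eqref{eq:model} has no saddle-node bifurcation for any $\kappa_1$.
\end{lem}

\begin{proof}
There are no equilibria on the axes. At any other equilibrium $1-Y\le1-XY=\kappa_2e^{\eps_2v}$, which forces $Y\to1$ as $\kappa_2\to0$, uniformly in $\kappa_1$. For $Y$ close to $1$, the inequality $R\le q<0$ gives
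\[
X\hat\Delta\ge(1-Y)(Y-X)-qX\sigma\ge(1-Y)\bigl(\eps_2(2Y-1)-(1-Y)\bigr)>0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:one}
There are $\eta,\delta>0$ and $\kappa^*\in(3/4,1)$ such that the following hold on the curve $\{G=\kappa_2,\ v\le0\}$, for all $\kappa_2\in[\kappa^*,1)$ and $\mu,\eps_2\in[0,\delta)$.
\begin{enumerate}
\item[(i)] The arc $1/2\le r\le2$ contains exactly one zero of $\Delta$. It is simple, and $T>0$ there.
\item[(ii)] The arc $-\eta\le v\le0$ contains exactly one zero of $T$. It is simple, and $\Delta>0$ there.
\end{enumerate}
\end{lem}

\begin{proof}
The curve is given by $XY=1-\kappa_2e^{\eps_2v}$. We parametrise it by $v$, and in this proof a prime denotes $d/dv$. Along it $\sigma=\eps_2/(\kappa_2^{-1}e^{\eps_2|v|}-1)$, and
\[
XY\le1-\kappa_2+\eps_2|v|,\quad \sigma|v|\le1,\quad X'=-Xs,\quad \sigma'=\sigma(\sigma+\eps_2),\quad r'=r(1-Y+s).
\]
Below, $o(1)$ refers to $(1-\kappa_2,\mu,\eps_2)\to0$, uniformly on the arc in question.

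(i) At $v=0$ we have $r=1/(4-4\kappa_2)>2$, and the expression $r=Y^2/(1-\kappa_2e^{\eps_2v})$ decreases to $0$ as $v\to-\infty$. So $r$ runs monotonically through all of $[1/2,2]$. On this arc $Y^2\le2(1-\kappa_2+\eps_2|v|)$, which forces $Y=o(1)$, that is, $v\to-\infty$. Thus $X$, $Y$, $\sigma$ and their derivatives are $o(1)$. Also $e^{\eps_1u}\le1$, and $e^{-\eps_2v}=\kappa_2/(1-XY)$ is bounded. The assertion follows, since \eqref{eq:hats} now gives
\[
\hat\Delta=r-1+o(1),\qquad \hat\Delta'=2r+o(1),\qquad \hat T=1+o(1).
\]

(ii) On $-1\le v\le0$ both $X$ and $X'=-X(1-Y)-\eps_2(1-XY)/Y$ are $o(1)$. Using $\sigma^2\ge s^2-2s$ and $b\le s$, we find
\[
\bigl(\ln(e^{\eps_1u}s)\bigr)'=\frac{\sigma^2+\eps_2\sigma-b}{s}-\frac{\eps_1s}{1-X}\ge s-3-\frac{\eps_1s}{1-X}\ge-3 .
\]
The factor $r$ is increasing, and the remaining nonconstant factors in $Q$ have bounded logarithmic derivatives. Hence $Q'\ge-CQ$ for an absolute constant $C\ge1$. Let $\eta=1/(3C)$. At a zero of $\hat T$ in $[-\eta,0]$ we have $Q=q\le|v|/2$ and $b>1/6$, so
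\[
\hat T'=-2b-Q'\le-\tfrac13+\tfrac12C\eta<0 .
\]
At $v=0$ we have $\hat T=-Q\le0$. At $v=-\eta$ we have $\sigma\le1/\eta$ and $\eps_1r=\mathcal O(\mu\sigma)$, so $Q=o(1)$ and $\hat T>0$. There is therefore exactly one zero, and it is simple. Finally, $Rs\le qs\le1+\sigma|v|\le2$ while $r\to\infty$, so $\hat\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B3}]
Assertion (iii) follows from Proposition \ref{prop:canard}. For (i) and (ii) we may decrease $c$ so that $1-c>\kappa^*$ and Proposition \ref{prop:main} applies with $\mathcal I=[c,1-c]$ and $\mu_0=1$. Substitute $\mu=\theta_1\tilde\eps_1/\theta_2$. Since $|k_2-3/4|<1/M$ for small $(\tilde\eps_1,\eps_2)$, that proposition proves both assertions for $\kappa_2\le1-c$.

For $\kappa_2\in[\kappa^*,1)$ we use the zeros in Lemma \ref{lem:one}. Their simplicity means that $\{\Delta,G\}\ne0$ and $\{T,G\}\ne0$ respectively. Being unique and simple, they depend smoothly on the parameters, and Lemma \ref{lem:criteria} shows that they are saddle-node and Hopf points. At $\mu=\eps_2=0$ they satisfy $X=Y$ and $Y=1/2$ respectively by \eqref{eq:DT}, which gives \eqref{eq:leading}.

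On the overlap $[\kappa^*,1-c]$ and for small $\delta$, the saddle-node point of Proposition \ref{prop:main} has $v<0$ and $r$ close to $1$. Its Hopf point has $v$ close to $0$, and $v\le0$ because $q=Q\ge0$. So these points lie on the arcs of Lemma \ref{lem:one}, and the two constructions agree. Finally, the Hopf bifurcation is singular: its eigenvalues $\pm i\sqrt{\mu\Delta}$ in \eqref{eq:uv} are of order $\sqrt{\tilde\eps_1}$ for each fixed $\kappa_2$.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

The three bifurcation sets of \cite{BJ} come from one map $(u,v)\mapsto(F,G)$. The saddle-node curve is the image of its fold $\Delta=0$, which explains why this curve has the same limit in $B_1$, $B_2$ and $B_3$. The Hopf curve is the image of $\{T=0,\ \Delta>0\}$, and it is through $T$ that the ratio of the steepness parameters matters. The canard lies on the threshold line $x=\theta_1$ itself.

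We have not reproved the further results of \cite{BJ} on the global phase portrait and on canard cycles, which are not part of the four theorems. The global continuation of the homoclinic curve and the conjectured incomplete canard explosion are also not addressed here. Knowing the exact canard value and the sign of the first Lyapunov coefficient may help with both questions.

\end{document}
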